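\documentclass[aps,prl,twocolumn,amsmath,amssymb]{revtex4-1}
\begin{document}

\title{Optimal quantum squeezing of a levitated nanomechanical oscillator in one and three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Modulating the trapping laser has squeezed the motion of levitated nanoparticles below the zero-point level. How far this method can go has remained open, as has its extension to all axes of a generic trap. Here, we solve both problems theoretically for a harmonic trap with photon recoil and background heating. For one mode, we find the exact minimum variance of every quadrature over all intensity waveforms, and a waveform that converges to it. For the parameters of the experiment that reported $-4.9$~dB, the limit on the velocity variance is $-20.5$~dB, and two cycles lasting $12~\mu$s give $-20.2$~dB in the absence of technical noise. For several modes driven by one laser, we prove a sum rule that bounds their joint squeezing by the duration of the protocol. Three pulses saturate it asymptotically along three axes of arbitrary frequencies. In a generic recoil-limited trap, the variances then fall as the inverse of the duration, whereas a frequency jump achieves essentially no better than its inverse cube root.
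\end{abstract}

\maketitle

The zero-point motion of an oscillator sets the natural scale for the smallest impulse that it can resolve. Squeezing moves this uncertainty out of one quadrature and into the other, and is thus a resource both for sensing and for preparing large quantum states of massive objects. A simple way to squeeze an oscillator is to change its frequency abruptly~\cite{janszky}. For an isolated oscillator, the best frequency modulations are known to switch between two extreme values~\cite{galve,salamon,stefanatos}. In an optical trap, however, the light that provides the restoring force also shakes the object by photon recoil~\cite{jain}, so that the control and the noise cannot be chosen separately.

Levitated nanoparticles have brought this problem into the laboratory. Kamba, Hara, and Aikawa reduced the velocity variance to $-4.9$~dB of the ground-state value with a frequency jump~\cite{kamba}. Subsequent work on that platform reached about $-5.7$~dB~\cite{otabe}, and $-7$~dB has been obtained in a tweezer~\cite{rossi}. A librational mode has been squeezed to $-11(3)$~dB with an inverted potential~\cite{kremer}. On the theoretical side, Marocco, Moore, and Carney extended frequency jumps to three dimensions and predicted $-15$~dB transversely and $-5$~dB axially, limited by recoil~\cite{marocco}. Their scheme requires trap frequencies in ratios of odd integers. Odajima \textit{et al.} bounded the kinetic temperature reachable with bounded stiffness and stiffness-independent noise, and announced a tight version of that bound~\cite{odajima}. To our knowledge, neither the optimum under intensity-dependent noise nor any joint limit on several modes under such noise is known.

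In this work, we obtain three results. First, we determine the exact limit of single-mode squeezing by intensity modulation. Second, we derive a sum rule for $N$ modes that share one laser. Third, we construct $N$ pulses that saturate the sum rule asymptotically for any set of frequencies. The work is analytical: all numbers are evaluated from the formulas below, and we report no measurement or simulation. The proofs are given in the Supplementary information.

We consider modes with frequencies $\omega_i$ at the full intensity $I_0$, controlled by $u(t)=I(t)/I_0\in[0,1]$. As in Ref.~\cite{kamba}, feedback is off during the protocol. With the position $x_i$ and the momentum $p_i$ normalized to unit ground-state variance,
\begin{equation}
\dot x_i=\omega_i p_i,\qquad \dot p_i=-\omega_i u\,x_i+\xi_i ,
\label{eq:model}
\end{equation}
where $\xi_i$ is white noise of strength $4[\Gamma_i u(t)+\Lambda_i]$. Here $\Gamma_i$ is the phonon heating rate due to recoil at full intensity, and $\Lambda_i$ is that due to gas collisions and other sources that persist in the dark. Friction is neglected. The initial state is thermal, with variance $\tilde V_{{\rm ini},i}=2n_i+1$. The normalized velocity variance at the final time $T$ is
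\begin{equation}
\tilde V_i=\tilde V_{{\rm ini},i}\Big[y_i(0)^2+\frac{\dot y_i(0)^2}{\omega_i^2}\Big]
+4\int_0^T(\Gamma_i u+\Lambda_i)\,y_i^2\,dt ,
\label{eq:var}
\end{equation}
where $\ddot y_i+\omega_i^2u\,y_i=0$, $y_i(T)=1$, and $\dot y_i(T)=0$. Quantum squeezing means $\tilde V_i<1$.

We begin with a single mode of frequency $\omega_0$, and write $\gamma=\Gamma/\omega_0$, $g=\Lambda/\omega_0>0$, and $h=\gamma+g$. Let $w_*$ be the unique positive root of
\begin{equation}
h\,w^2\,(2+\pi w+2w\arctan w)=2g/3 ,
\label{eq:root}
\end{equation}
and put $\theta=\arctan w_*$. Our first result is that every waveform $0\le u\le1$, of any duration, obeys
\begin{equation}
\tilde V\ \ge\ \tilde V_*=\frac{2g}{w_*}+2h\theta ,
\label{eq:limit}
\end{equation}
provided that $\tilde V_{\rm ini}\ge X\equiv\tilde V_*+\pi h$. This condition holds automatically for weak heating.

The limit is reached by the following cycle. The laser is turned off for a time $\cot\theta/\omega_0$, and is then turned fully on for $(\theta+\pi/2)/\omega_0$. In the last cycle, the pulse lasts only $\theta/\omega_0$. After $n$ cycles,
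\begin{equation}
\tilde V=\tilde V_*+(\tilde V_{\rm ini}-X)\sin^{2n}\theta .
\label{eq:cycles}
\end{equation}
A single cycle is the delta-kick collimation familiar from cold atoms~\cite{ammann}, and release and recapture have been demonstrated with nanoparticles~\cite{mattana}. What is new here is the optimal timing under recoil, and the proof that no other waveform does better.

The proof gives the minimum variance of every other quadrature as well. For $g\ll\gamma\ll1$, the limits on the velocity and on the most squeezed quadrature are, respectively,
\begin{equation}
\tilde V_*\simeq\frac{8}{\sqrt3}\sqrt{\gamma g},\qquad
\tilde V_{\rm quad}\simeq(12\pi\gamma g^2)^{1/3}.
\label{eq:asym}
\end{equation}
Both vanish with the background heating, so recoil alone imposes no floor. The floor of order $\gamma$ in Ref.~\cite{marocco} comes from a recoil term that does not decrease with the depth of the jump. In Eq.~(\ref{eq:model}), where the diffusion follows the photon flux, that term does decrease. For a fair comparison, we evaluate all earlier protocols within Eq.~(\ref{eq:model}).

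\begin{table}
\caption{Variances given by Eq.~(\ref{eq:model}) for the parameters of Ref.~\cite{kamba}. Technical noise is not included; with it, the protocol in the first row gave $0.32(1)$ in the experiment.}
\label{tab:one}
\begin{tabular}{lcc}
\hline
Protocol & Variance & dB\\
\hline\hline
Single jump of Ref.~\cite{kamba} & 0.110 & $-9.6$\\
Repeated quarter-period jumps, best depth & 0.0129 & $-18.9$\\
Present protocol, $n=1$ & 0.046 & $-13.4$\\
Present protocol, $n=2$ & 0.0095 & $-20.2$\\
Exact limit, velocity & 0.0090 & $-20.5$\\
Exact limit, best quadrature & 0.0039 & $-24.0$\\
\hline
\end{tabular}
\end{table}

For the apparatus of Ref.~\cite{kamba}, we take $\omega_0=2\pi\times252$~kHz and $\tilde V_{\rm ini}=2.96$, and use the quoted decoherence rates as heating rates, $\Gamma=2\pi\times2.1$~kHz and $\Lambda=2\pi\times0.10$~kHz. Equation~(\ref{eq:root}) gives $w_*=0.1128$. The two-cycle sequence is $5.60~\mu$s off, $1.06~\mu$s on, $5.60~\mu$s off, and $71$~ns on. It ends more than 10~dB below the original protocol (Table~\ref{tab:one}). Repeated frequency jumps of the best depth recover much of this gain, but remain 1.6~dB above the limit.

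Reading out such a state by time of flight (TOF) seems to require a very long flight, because the position is strongly antisqueezed. This requirement is removed by lengthening the last pulse by $\omega_0^{-1}\arctan(1/\omega_0t_{\rm TOF})$, which prepares a contractive state~\cite{yuen} that comes to a focus at the end of the flight. With the original $t_{\rm TOF}=51~\mu$s and ideal position detection, the variance inferred from the displacement is then $0.053$, or $-12.8$~dB. It is dominated by gas collisions during the flight.

We now turn to several modes. A pulse that collimates one axis has the wrong strength for the others, and it is not obvious that one laser can serve them all without a large penalty. Let $\omega_1,\dots,\omega_N$ be distinct; degenerate modes share the same $y_i$ and are counted once. We define the recoil times $\tau_i=4\Gamma_i/\omega_i^2$. Our second result is that every waveform of duration $T$ obeys the sum rule
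\begin{equation}
\sum_{i=1}^N\frac{\tau_i}{\tilde V_i}\ \le\ T+\ell .
\label{eq:sum}
\end{equation}
It holds under the weak-recoil condition $\|K\|<2$, with the matrix $K$ and the constant $\ell$ given in Eqs.~(\ref{eq:K}) and (\ref{eq:ell}). For weak recoil, $\ell$ is a small fraction of an oscillation period. Thus each mode must be paid for with its own share $\tau_i/\tilde V_i$ of the available time. Neither a higher peak intensity nor a noiseless inverted potential with the same frequency ratios can evade this bound.

Our third result is that every division of the time can be realized. Choose any $s_i>0$ with $\sum_is_i=T$. With $\kappa_i=\omega_i^2$, expand
\begin{equation}
\sum_{i=1}^N\frac{s_i\kappa_i}{\kappa_i-\kappa}
=\cfrac{1}{-\kappa d_N+\cfrac{1}{l_N+\cdots+\cfrac{1}{-\kappa d_1+\cfrac{1}{l_1}}}} .
\label{eq:cf}
\end{equation}
All $l_j$ and $d_j$ are positive, and $\sum_jl_j=T$. Apply a dark interval $l_1$, a short pulse of area $\int u\,dt=d_1$, a dark interval $l_2$, and so on. In the limit of thin pulses, the variances are exactly
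\begin{equation}
\tilde V_i=\frac{\tau_i}{s_i}+\tilde V_{{\rm ini},i}\frac{\lambda_i^2}{\omega_i^2s_i^2}
+4\Lambda_i\int_0^Ty_i^2\,dt ,
\label{eq:multi}
\end{equation}
where
\begin{equation}
\lambda_i=\prod_{j\ne i}\frac{\kappa_j}{\kappa_j-\kappa_i},\qquad
\sum_is_i\int_0^Ty_i^2\,dt\le\frac{T^2}{2}.
\label{eq:lam}
\end{equation}
The recoil term does not depend on the frequency ratios at all. For $\Lambda_i=0$, Eq.~(\ref{eq:multi}) gives
\begin{equation}
\sum_i\frac{\tau_i}{\tilde V_i}\ge T-\sum_i\frac{\tilde V_{{\rm ini},i}\lambda_i^2}{4\Gamma_i},
\end{equation}
which matches Eq.~(\ref{eq:sum}) up to an additive constant. Restricting the pulses to $u\le1$ changes the variances only by a relative amount $O(T^{-2})$ at fixed $s_i/T$.

Equation~(\ref{eq:cf}) is the continued fraction by which Stieltjes and Krein reconstruct a string of beads from its spectrum~\cite{krein}. Here the pulses play the role of the beads. Earlier schemes for collimating or refocusing atoms along several axes have used collective excitations or pulse timings solved for a particular trap~\cite{corgier,herbst,sagi}. Equation~(\ref{eq:cf}) is explicit for every trap and comes with an optimality guarantee.

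The advantage over a frequency jump depends on the trap. In the specially tuned trap of Ref.~\cite{marocco}, with a frequency ratio of $1\!:\!3$, a long jump reaches $90\,\%$ of the sum rule, although with a fixed division among the modes. For almost every set of three frequencies, however, we show that a single jump of any depth leaves
\begin{equation}
\max_i\tilde V_i\ge C_\epsilon\,T^{-1/3-\epsilon}
\label{eq:third}
\end{equation}
at large $T$, for every $\epsilon>0$. Three pulses give $\max_i\tilde V_i=O(T^{-1})$ when recoil is the only noise.

As an illustration, take $\omega_z:\omega_x:\omega_y=1:\sqrt8:\sqrt{10}$, close to the ratios of the tweezer in Ref.~\cite{kremer}, and $s_i=T/3$. Equation~(\ref{eq:cf}) yields
\begin{align}
(l_1,l_2,l_3)&=(0.1437,\,0.1270,\,0.7293)\,T,\notag\\
(d_1,d_2,d_3)&=(2.106,\,2.824,\,0.1579)/(\omega_z^2T).
\label{eq:example}
\end{align}
For the illustrative values $\omega_zT=80$, $\Gamma_i=0.05\,\omega_i$, $\Lambda_i=5\times10^{-5}\omega_z$, and $\tilde V_{{\rm ini},i}=3$, Eq.~(\ref{eq:multi}) gives $-15.9$, $-21.4$, and $-22.3$~dB along $z$, $x$, and $y$ simultaneously.

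These values are predictions for the model of Eq.~(\ref{eq:model}), not new experimental records. The measurement of Ref.~\cite{kamba} had a floor of $0.21$, attributed largely to technical noise, which must be lowered before they can be observed. The area of our last pulse must be reproducible to about $0.2\,\%$, which is beyond the $\pm10$~ns timing of that experiment. Long flights in three dimensions also call for compensating gravity~\cite{steiner}. Finally, our bounds do not cover protocols conditioned on the scattered light.

In conclusion, we have found the exact limit of squeezing a levitated oscillator by intensity modulation, and a protocol that converges to it geometrically. For an existing apparatus, the limit on the velocity variance lies more than 15~dB below the reported value. We have also shown that one laser can squeeze any number of modes at once, at a cost in time that is additive over the modes and asymptotically optimal.

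For applications, these results remove the need to tune the trap frequencies in three-dimensional impulse sensing. The construction also applies to librational modes whose stiffness and recoil scale with the intensity. Six pulses would then address all six rigid-body modes of an anisotropic particle, as long as the motion remains harmonic.

\section{Supplementary information}

\subsection{Derivation of the variance}
We drop the mode index. For any real solution of $\ddot y+\omega^2uy=0$, Eq.~(\ref{eq:model}) shows that the quadrature $Q=yp-\dot yx/\omega$ obeys $\dot Q=y\xi$. The noise is uncorrelated with the initial state, so
\begin{equation}
{\rm Var}\,Q(T)={\rm Var}\,Q(0)+4\int_0^T(\Gamma u+\Lambda)y^2dt .
\label{eq:Q}
\end{equation}
The choice $y(T)=1$, $\dot y(T)=0$ gives $Q(T)=p(T)$ and hence Eq.~(\ref{eq:var}). Only second moments enter, so the noise need not be Gaussian.

\subsection{Derivation of the single-mode limit}
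We measure time in units of $1/\omega_0$. The idea is to construct a function of $(y,\dot y)$ that never grows faster than the variance in Eq.~(\ref{eq:Q}). Let $w=\dot y/y$, so that $\dot w=-u-w^2$. Define $\Phi(y,\dot y)=y^2F(w)$ by
\begin{equation}
F(w)=\begin{cases}
(1+w^2)E(w)-2hw, & w\le w_*,\\[2pt]
Xw^2+4g/(3w), & w\ge w_*,
\end{cases}
\label{eq:F}
\end{equation}
where $E(w)=\tilde V_*-2h\arctan w$. On the two branches,
\begin{equation}
F'(w)=\begin{cases}
2wE(w)-4h, & w\le w_*,\\[2pt]
2Xw-4g/(3w^2), & w\ge w_*.
\end{cases}
\label{eq:Fp}
\end{equation}

\textit{Continuity.} Equations~(\ref{eq:limit}) and (\ref{eq:root}) give
\begin{equation}
E(w_*)=\frac{2g}{w_*},\qquad Xw_*^2=\frac{2g}{3w_*}-2\gamma w_* .
\end{equation}
Both branches therefore have $F(w_*)=2g/w_*-2\gamma w_*$ and $F'(w_*)=-4\gamma$. Moreover, $F/w^2\to X$ as $w\to\pm\infty$. Hence $\Phi$ is continuous at the zeros of $y$, which are isolated, and equals $X\dot y^2$ there.

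\textit{Sign of $F'+4\gamma$.} For $w\ge w_*$, $F'$ is increasing, so $F'+4\gamma\ge0$. For $w\le w_*$, we have $F'+4\gamma=2wE-4g$ with $E>0$, which is negative for $w\le0$. For $0\le w\le w_*$,
\begin{equation}
(wE)'=E-\frac{2hw}{1+w^2}\ge\frac{2g}{w_*}-2hw_*>0,
\end{equation}
because Eq.~(\ref{eq:root}) implies $hw_*^2<g/3$. Thus $wE\le2g$, and $F'+4\gamma\le0$ for all $w\le w_*$.

\textit{Growth of $\Phi$.} Along any solution,
\begin{equation}
\dot\Phi=y^2[2wF-(u+w^2)F'].
\end{equation}
Direct substitution gives $2wF-(1+w^2)F'=4h$ for $w\le w_*$, and $2wF-w^2F'=4g$ for $w\ge w_*$. Let $u_*=1$ for $w<w_*$ and $u_*=0$ for $w>w_*$. Then
\begin{equation}
4(\gamma u+g)y^2-\dot\Phi=y^2(u-u_*)(F'+4\gamma)\ge0 ,
\label{eq:res}
\end{equation}
where the inequality follows from $0\le u\le1$ and the signs found above.

\textit{Initial condition.} We show that $\Phi\le X(y^2+\dot y^2)$. For $w=\tan\varphi\le w_*$, the ratio $F/(1+w^2)$ equals $\tilde V_*-2h\varphi-h\sin2\varphi$. This decreases with $\varphi$ from the value $X$ at $\varphi=-\pi/2$. For $w\ge w_*$, we have $4g/(3w)<2g/w_*<X$, so $F\le X(1+w^2)$.

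Since $\tilde V_{\rm ini}\ge X$, it follows that ${\rm Var}\,Q(0)\ge\Phi(y(0),\dot y(0))$. Integrating Eq.~(\ref{eq:res}) and using Eq.~(\ref{eq:Q}), we obtain
\begin{equation}
{\rm Var}(ap-bx)\ \ge\ \Phi(a,b)
\label{eq:all}
\end{equation}
at the final time, for all real $(a,b)\neq(0,0)$. The case $(a,b)=(1,0)$ is Eq.~(\ref{eq:limit}).

\textit{Attainment.} In the proposed cycle, take the solution with $y=0$ at the release. During the dark interval $\cot\theta$, $w$ falls from $+\infty$ to $w_*$. During the pulse, $\arctan w$ falls at unit rate, passing $0$ after a time $\theta$ and reaching $-\pi/2$ after $\theta+\pi/2$. So $y$ vanishes again at the next release, and $|\dot y|$ has grown by $1/\sin\theta$. We have $u=u_*$ throughout, and Eq.~(\ref{eq:res}) is an equality.

With $y(T)=1$ and $\dot y(T)=0$, the initial values are $y(0)=0$ and $|\dot y(0)|=\sin^n\theta$. The only excess over $\Phi$ is the initial one, $(\tilde V_{\rm ini}-X)\dot y(0)^2$, which proves Eq.~(\ref{eq:cycles}). Because $w$ takes every value in each cycle, stopping at the appropriate time saturates Eq.~(\ref{eq:all}) for any $(a,b)$ as $n\to\infty$.

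The limit on the best quadrature is the minimum of $F/(1+w^2)$. This ratio decreases on the first branch, so
\begin{equation}
\tilde V_{\rm quad}=\min_{w\ge w_*}\frac{Xw^2+4g/(3w)}{1+w^2}.
\end{equation}
For $g\ll\gamma\ll1$, we have $w_*^2\simeq g/3\gamma$ and $X\simeq\pi\gamma$, and the minimum lies at $w^3\simeq2g/3X$. This gives Eq.~(\ref{eq:asym}). For Table~\ref{tab:one}, $X=0.0364$ and the minimum lies at $w\simeq0.20$.

\subsection{Derivation of the sum rule}
Let $\epsilon_i=\tau_i/\tilde V_{{\rm ini},i}$, and define
\begin{equation}
K_{ii}=-\omega_i\epsilon_i,\qquad
K_{ij}=\frac{2\omega_i\kappa_j\sqrt{\epsilon_i\epsilon_j}}{\kappa_i-\kappa_j}\quad(i\ne j).
\label{eq:K}
\end{equation}
We assume that the operator norm satisfies $\|K\|<2$, and set
\begin{equation}
\ell=\frac{\sum_i\epsilon_i}{1-\|K\|^2/4}.
\label{eq:ell}
\end{equation}
For the example in the main text, the Frobenius norm gives $\|K\|<0.9$ and $\ell<0.14/\omega_z$.

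Write $a_i=y_i(0)$, $b_i=\dot y_i(0)$, and $M_{ij}=\int_0^Tuy_iy_j\,dt$. Integration by parts with $\dot y_i(T)=0$ gives
\begin{equation}
\int_0^T\dot y_i\dot y_j\,dt=\kappa_iM_{ij}-b_ia_j .
\label{eq:parts}
\end{equation}
For $i\ne j$, we eliminate $M_{ij}$ with the same identity for $(j,i)$:
\begin{equation}
\int_0^T\dot y_i\dot y_j\,dt=\frac{\kappa_jb_ia_j-\kappa_ib_ja_i}{\kappa_i-\kappa_j}.
\label{eq:orth}
\end{equation}
The functions $\dot y_i$ are thus orthogonal up to boundary terms. We now show that the initial variances pay for these terms.

For real $c_i$, put $f=\sum_ic_iy_i$, $\alpha_i=c_ia_i/\sqrt{\epsilon_i}$, and $\beta_i=c_ib_i/(\omega_i\sqrt{\epsilon_i})$. Equations~(\ref{eq:parts}) and (\ref{eq:orth}) give
\begin{equation}
\int_0^T\dot f^2dt=\sum_ic_i^2\kappa_iM_{ii}+\beta\cdot K\alpha .
\end{equation}
We use the elementary bounds
\begin{equation}
\beta\cdot K\alpha\le|\beta|^2+\frac{\|K\|^2}{4}|\alpha|^2,\qquad
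f(0)^2\le|\alpha|^2\sum_i\epsilon_i .
\end{equation}
Together with Eq.~(\ref{eq:ell}), they imply
\begin{align}
\frac{f(0)^2}{\ell}+\int_0^T\dot f^2dt
&\le\sum_ic_i^2\kappa_iM_{ii}+|\alpha|^2+|\beta|^2\notag\\
&\le\sum_i\frac{c_i^2\tilde V_i}{\tau_i}.
\label{eq:key}
\end{align}
The last step is Eq.~(\ref{eq:var}), with $4\Gamma_i=\tau_i\kappa_i$ and $\Lambda_i\ge0$.

Since $\sum_ic_i=f(T)=f(0)+\int_0^T\dot f\,dt$, the Cauchy--Schwarz inequality yields
\begin{equation}
\Big(\sum_ic_i\Big)^2\le(T+\ell)\sum_i\frac{c_i^2\tilde V_i}{\tau_i}.
\end{equation}
The choice $c_i=\tau_i/\tilde V_i$ proves Eq.~(\ref{eq:sum}).

No upper bound on $u$ was used. If $u$ is negative on some intervals, the actual noise there is nonnegative and so exceeds $4\Gamma_iu$. Equation~(\ref{eq:key}) then remains valid, which covers inverted potentials.

\subsection{Construction of the pulse sequence}
\textit{Positivity of the coefficients.} We recall the classical argument~\cite{krein}. Let $W_n(\kappa)=\sum_{i=1}^n\rho_i/(\nu_i-\kappa)$, with $\rho_i>0$ and distinct $\nu_i>0$. This function increases between its poles, and has $n-1$ zeros $\mu_k>0$ that interlace them. With $d_n=1/\sum_i\rho_i$, we can write
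\begin{equation}
H\equiv\frac1{W_n}+\kappa d_n=c+\sum_{k=1}^{n-1}\frac{\sigma_k}{\kappa-\mu_k},\qquad\sigma_k>0 .
\end{equation}
As $H(0)=1/W_n(0)>0$, we have $c>0$. The function $H$ decreases between its poles. For $n>1$, it has one zero in $(0,\mu_1)$ and one between each pair of consecutive poles. Therefore $1/H=l_n+W_{n-1}$, where $l_n=1/c>0$ and $W_{n-1}$ has the same form with $n-1$ terms. Induction down to $W_0=0$ gives Eq.~(\ref{eq:cf}). Setting $\kappa=0$ gives $\sum_jl_j=T$.

\textit{Collimation of all modes.} For this pulse train, let $\phi(t,\kappa)$ solve $\ddot\phi+\kappa u\phi=0$ with $\phi(0)=0$ and $\dot\phi(0)=1$. Let $P(\kappa)$ and $D(\kappa)$ be the values of $\phi$ and $\dot\phi$ just after the last pulse. They are polynomials without a common zero, and $D$ has degree $N$ with $D(0)=1$.

A dark interval adds $l_j$ to $\phi/\dot\phi$, while a pulse subtracts $\kappa d_j$ from $\dot\phi/\phi$. Hence $P/D$ is the continued fraction in Eq.~(\ref{eq:cf}). Comparing poles and residues, we find
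\begin{equation}
D=\prod_j\Big(1-\frac{\kappa}{\kappa_j}\Big),\quad
D'(\kappa_i)=-\frac1{\kappa_i\lambda_i},\quad
P(\kappa_i)=\frac{s_i}{\lambda_i}.
\end{equation}
Because $D(\kappa_i)=0$, we have $y_i=\phi(\cdot,\kappa_i)/P(\kappa_i)$. Thus $y_i(0)=0$ and $\dot y_i(0)=\lambda_i/s_i$.

\textit{Noise.} The Wronskian identity reads
\begin{equation}
(\kappa-\kappa_i)\int u\,\phi(t,\kappa)\phi(t,\kappa_i)\,dt=-D(\kappa)P(\kappa_i).
\end{equation}
Letting $\kappa\to\kappa_i$ gives $\kappa_iM_{ii}=-\kappa_iD'(\kappa_i)/P(\kappa_i)=1/s_i$. Substitution in Eq.~(\ref{eq:var}) proves Eq.~(\ref{eq:multi}).

Since all $a_i$ vanish, Eqs.~(\ref{eq:parts}) and (\ref{eq:orth}) show that the functions $\sqrt{s_i}\,\dot y_i$ are orthonormal on $[0,T]$. Bessel's inequality for the indicator function of $[0,t]$ gives $\sum_is_iy_i(t)^2\le t$. Its integral is the bound in Eq.~(\ref{eq:lam}).

For the sequence in Eq.~(\ref{eq:example}), the piecewise linear functions $y_i$ take the following values at the three pulses.
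\begin{center}
\begin{tabular}{lccccc}
\hline
Mode & Pulse 1 & Pulse 2 & Pulse 3 & $\lambda_i$ & $T^{-1}\!\int y_i^2dt$\\
\hline\hline
$z$ & $0.547$ & $0.885$ & 1 & $80/63$ & 0.729\\
$x$ & $-0.308$ & $0.079$ & 1 & $-5/7$ & 0.272\\
$y$ & $0.192$ & $-0.152$ & 1 & $4/9$ & 0.215\\
\hline
\end{tabular}
\end{center}

\textit{Finite pulses.} At fixed $s_i/T$, we have $l_j\propto T$ and $d_j\propto1/T$. Replace each thin pulse by an interval of length $d_j$ with $u=1$. In the variables $(y,T\dot y)$, its transfer matrix is
\begin{equation}
\begin{pmatrix}\cos\omega_id_j&\dfrac{\sin\omega_id_j}{\omega_iT}\\[6pt]
-\omega_iT\sin\omega_id_j&\cos\omega_id_j\end{pmatrix}.
\end{equation}
This differs from the thin-pulse matrix by $O(T^{-2})$, and all the matrices in the product are bounded independently of $T$. Hence $y_i$ and $T\dot y_i$ change by $O(T^{-2})$ outside the pulses, as does $y_i$ within them. The term $y_i(0)^2$ in Eq.~(\ref{eq:var}) becomes $O(T^{-4})$, and each other term changes by a relative amount $O(T^{-2})$. The duration increases by $O(T^{-1})$.

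\subsection{Comparison with frequency jumps}
\textit{One mode.} A quarter period at frequency $\rho\omega_0$ converts a position variance $V_x$ into the velocity variance
\begin{equation}
\rho^2V_x+\pi(\gamma\rho+g/\rho),
\end{equation}
by Eq.~(\ref{eq:Q}). The value $\rho=e^{-1.7}$ of Ref.~\cite{kamba} gives the first row of Table~\ref{tab:one}. A quarter period at full intensity converts the velocity variance back into position and adds $\pi h$. Repetition therefore converges to
\begin{equation}
\frac{\pi(h\rho^2+\gamma\rho+g/\rho)}{1-\rho^2},
\end{equation}
whose minimum, near $\rho=0.175$, is the second row. For $g\ll\gamma$, this minimum is $2\pi\sqrt{\gamma g}$, larger than $\tilde V_*$ by a factor $\pi\sqrt3/4$.

\textit{Three modes.} For constant $u=\rho^2$ on $[0,T]$, put $\varphi_i=\rho\omega_iT$. Equation~(\ref{eq:var}) gives
\begin{equation}
\tilde V_i\ge\cos^2\varphi_i+\frac{\tau_i\varphi_i^2}{2T}\Big(1+\frac{\sin2\varphi_i}{2\varphi_i}\Big),
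\label{eq:jump}
\end{equation}
and the last factor exceeds $1/2$. For $\Lambda_i=0$ and phases $\pi/2$ and $3\pi/2$, the recoil term dominates at large $T$. The sum in Eq.~(\ref{eq:sum}) then tends to $(8/\pi^2)(1+1/9)T=0.90\,T$.

Now suppose that all three variances are at most $V\le1/4$. By Eq.~(\ref{eq:jump}), each $2\varphi_i/\pi$ lies within $\sqrt V$ of a positive odd integer $q_i$. Hence
\begin{equation}
\Big|q_1\frac{\omega_j}{\omega_1}-q_j\Big|\le\Big(1+\frac{\omega_j}{\omega_1}\Big)\sqrt V,\qquad j=2,3 .
\end{equation}
Fix $\delta>0$. The series $\sum_qq^{-1-2\delta}$ converges. By the Borel--Cantelli lemma, for almost every pair of ratios, the larger of the two left-hand sides is therefore at least $Cq_1^{-1/2-\delta}$, with $C>0$ independent of the integers. It follows that $q_1\ge C'V^{-1/(1+2\delta)}$.

Equation~(\ref{eq:jump}) also requires $T\ge\tau_1\varphi_1^2/4V$, where $\varphi_1\ge\pi q_1/4$. Thus $T\ge C''V^{-1-2/(1+2\delta)}$. Since $\delta$ is arbitrary, Eq.~(\ref{eq:third}) follows.

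\subsection{Estimation of practical effects}
We consider the two-cycle protocol for the parameters of Ref.~\cite{kamba}, with time in units of $1/\omega_0$. Items (a) and (b) follow exactly from the model, while (c) and (d) are estimates.

\subsubsection*{(a) Time-of-flight readout}
A flight of duration $t_f$ measures $p+x/t_f$ at its start, plus the noise acquired during the flight. Lengthening the last pulse by $\arctan(1/t_f)$ brings $w$ to $-1/t_f$ while keeping $u=u_*$. The variance of the displacement divided by $t_f$ is then
\begin{equation}
F(-1/t_f)+\frac{4gt_f}{3}+(\tilde V_{\rm ini}-X)(1+t_f^{-2})\sin^{2n}\theta .
\end{equation}
For $t_f=80.8$ and $n=2$, the three terms are $0.0094$, $0.0427$, and $0.0005$.

\subsubsection*{(b) Shape of the last pulse}
The last pulse need not be as short as $71$~ns. Let it have any shape and a length $d$, and let it follow a dark interval $t_d$. Tune its height so that $y$ vanishes at the last release and is positive afterwards. Then $y$ is concave, with $y\le1$ and $0\le\dot y\le1/t_d$. By Eq.~(\ref{eq:parts}), $\int uy^2dt=\int\dot y^2dt\le1/t_d$ over this stage. Hence
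\begin{equation}
\tilde V\le\frac{V_x}{t_d^2}+\frac{4\gamma}{t_d}+4g\Big(\frac{t_d}{3}+d\Big),
\end{equation}
where $V_x$ is the position variance at that release. With $V_x=0.073$, $t_d=8.86$, and a pulse of $0.5~\mu$s, we obtain $\tilde V\le0.0107$, or $-19.7$~dB.

\subsubsection*{(c) Fluctuation of the pulse area}
An error $\delta$ in the area of the last pulse adds about $\delta^2\langle x^2\rangle$, where $\langle x^2\rangle\simeq\tilde V_{\rm ini}/\sin^4\theta=1.9\times10^4$. Keeping this below $10^{-3}$ requires $\delta\lesssim2\times10^{-4}$. This is $0.2\,\%$ of the area, or about $0.15$~ns at full intensity.

\subsubsection*{(d) Anharmonicity of the lattice}
For a mass of $2.4\times10^{-17}$~kg, the same $\langle x^2\rangle$ corresponds to a width of $0.16$~nm. At a wavelength of $1551$~nm, the lattice force deviates from linearity by a relative amount of about $3\times10^{-7}$ over this width.

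\end{document}
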